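# A weighted Gaussian conjugate Rogers–Shephard inequality and a quadratic form of Dar's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milman, Nakamura and Tsuji proved that $\gamma(K)\gamma(L)\le\gamma(K\cap L)\gamma(K+L)$ for centered convex sets. We show that this is the endpoint $p=0$ of an explicit dimension-free family
$$\gamma(K)\gamma(L)\le\gamma(K\cap L)^{1-p}\,\gamma(\theta_p(K+L))^{1+p},$$
which gives a strictly better bound whenever $K+L\ne\mathbb R^n$. We also extend their conjugate Milman–Pajor inequality to the exact range in which its functional form holds, and give a version without centering. For volume we obtain the sharp inequality
$$|K+L|^{2/n}\ge(|K||L|/|K\cap L|)^{2/n}+3|K\cap L|^{2/n}$$
for convex bodies with a common centroid.

## 1. Introduction

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$, and let $|\cdot|$ denote volume. Call a convex set $K$ *centered* if it has non-empty interior and $\int_Kx\,d\gamma=0$.

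### Known results

Royen [R] proved the Gaussian correlation inequality $\gamma(K)\gamma(L)\le\gamma(K\cap L)$ for symmetric convex sets. Nakamura and Tsuji [NT] extended it to centered sets. Milman, Nakamura and Tsuji [MNT1, Theorem 1.1], confirming a conjecture of Tehranchi [T], proved that centered convex sets satisfy
$$\gamma(K)\gamma(L)\le\gamma(K\cap L)\,\gamma(K+L).\tag{1}$$
They deduced that $|K||L|\le|K\cap L||K+L|$ for convex bodies with centroids at the origin.

They also asked [MNT1, Problem 8.1] for which $a,b\in(0,1]$ one has
$$\gamma(K)\gamma(L)\le\gamma\big(\tfrac1bK\cap\tfrac1aL\big)\,\gamma(aK\pm bL).\tag{2$_\pm$}$$
The condition $a+b\ge1$ is necessary. They proved $(2_+)$ when
$$3\min(a^2,b^2)+\max(a^2,b^2)\ge1.\tag{3}$$
Inequality $(2_-)$ is known for $a^2+b^2=1$, by V. Milman and Pajor [MP].

Later work goes in other directions. The paper [MNT2] extends (1) to different covariances and to Gaussian mixtures; for the standard Gaussian measure this extension reduces to (1). It also proves a "bilinear (B)-theorem", whose midpoint case is
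$$\gamma(K)\gamma(L)\le\gamma\big(\tfrac12(rK+r^{-1}L)\big)^2\qquad(r>0).\tag{4}$$
Ammari [A] treats Brunn–Minkowski inequalities for several sets. He also obtains barycenter corrections for the Brunn–Minkowski and correlation inequalities.

### New results

**Theorem 1.** *Let $K,L\subset\mathbb R^n$ be centered convex sets. For every $p\in[0,1]$,*
$$\gamma(K)\gamma(L)\le\gamma(K\cap L)^{1-p}\,\gamma\big(\theta_p(K+L)\big)^{1+p},\qquad \theta_p=\frac1{\sqrt{1+p}}\Big(\frac p4\Big)^{\frac p{2(1+p)}},\tag{5}$$
*where $\theta_0=1$. If $K+L\neq\mathbb R^n$, then for all sufficiently small $p>0$ the right side of (5) is strictly smaller than the right side of (1).*

The factor $\theta_p$ decreases from $1$ to $\frac12$. The case $p=0$ is (1), and the case $p=1$ is the log-concavity of $\gamma$.

Theorem 1 is the case $a=b=1$ of a more general inequality. For $a,b\in(0,1]$ put
$$\delta=\Big|ab-\sqrt{(1-a^2)(1-b^2)}\Big|\in[0,1].$$

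**Theorem 2.** *Let $a,b\in(0,1]$ and $p\in[0,1]$ satisfy $|\sqrt p-2ab|\ge\delta$. Put*
$$\theta=\frac1{\sqrt{1+p}}\Big(\frac p{4a^2b^2}\Big)^{\frac p{2(1+p)}}\qquad(\theta=1\text{ if }p=0).\tag{6}$$
*Then all centered convex sets $K,L\subset\mathbb R^n$ satisfy*
$$\gamma(K)\gamma(L)\le\gamma\big(\tfrac1bK\cap\tfrac1aL\big)^{1-p}\,\gamma\big(\theta(aK+bL)\big)^{1+p}.\tag{7}$$
*In particular, taking $p=0$, inequality $(2_+)$ holds whenever*
$$a^2+b^2+8a^2b^2\ge1.\tag{8}$$

Condition (3) forces $\max(a,b)\ge\frac12$, and so implies (8). The converse fails, for example at $(a,b)=(\frac14,\frac45)$. Numerically, (8) covers about 70% of the area of the $(a,b)$-region left undecided in [MNT1]. Section 6 shows that (8) is *necessary and sufficient* for the functional form of $(2_+)$. Taking $p=1$ and $a,b$ small with $a/b=r^2$ recovers (4).

For the remaining parameters we obtain explicit constants.

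**Theorem 3.** *For all $a,b\in(0,1]$ and centered convex $K,L\subset\mathbb R^n$, inequality $(2_\pm)$ holds with its right side multiplied by $(1-\kappa_\pm^2)^{-n/2}$, where*
$$\kappa_+=\max(\delta-2ab,0),\qquad\kappa_-=\frac{\delta}{1+2ab}.$$
*In particular, $(2_+)$ holds up to a factor $1.016^n$ in the whole range $a+b\ge1$, and*
$$\gamma(K)\gamma(L)\le(9/8)^{n/2}\,\gamma(K\cap L)\,\gamma(K-L).$$

To remove the centering, define, for a convex set $K$ with $0$ in its interior,
$$\gamma_0(K)=\inf_{\xi\in\mathbb R^n}\int_Ke^{\langle\xi,x\rangle}\,d\gamma(x).$$
Then $\gamma_0(K)\le\gamma(K)$, with equality exactly when $K$ is centered.

**Theorem 4.** *Inequalities (5) and (7) hold with $\gamma_0$ in place of $\gamma$ on both sides, for all convex sets $K,L$ with $0$ in their interiors. Consequently, if convex sets $K,L$ with non-empty interior have the same Gaussian barycenter $z$, then for all $p\in[0,1]$,*
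$$\gamma(K)\gamma(L)\le\gamma(K\cap L)^{1-p}\,\gamma\big(z+\theta_p(K+L-2z)\big)^{1+p}.$$

Our last result concerns volume. Dar [D] conjectured that convex bodies satisfy
$$|K+L|^{1/n}\ge\Big(\frac{|K||L|}{\mu}\Big)^{1/n}+\mu^{1/n},\qquad\mu=\max_x|K\cap(L+x)|.\tag{9}$$
This is known in the plane [XL, X] and, to my knowledge, is open for $n\ge3$.

**Theorem 5.** *Let $K,L\subset\mathbb R^n$ be convex bodies. Let $\mu$ be as in (9); if $K$ and $L$ have the same centroid, one may instead take $\mu=|K\cap L|$. Then*
$$|K+L|^{2/n}\ge\Big(\frac{|K||L|}{\mu}\Big)^{2/n}+3\mu^{2/n},\tag{10}$$
*with equality when $K=L$. If $\mu^2\le2^{-n}|K||L|$, then $3$ may be replaced by $4$. In all cases, (9) holds with its right side multiplied by $2/\sqrt5$.*

The volume inequality of [MNT1] is (10) without its last term.

The proofs use the Gaussian saturation theorem of [MNT1], stated in Section 3. The new ingredients are unequal exponents on $K\cap L$ and $K+L$, and a determinant inequality strong enough to exploit them.

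## 2. A determinant inequality

All matrices are real. The notation $A\ge0$ means that $A$ is symmetric and positive semi-definite. The proof of (1) in [MNT1] uses the case $X=0$ of the following lemma.

**Lemma 6.** *Let $G>0$ and $U,V,X\ge0$ be $n\times n$ matrices with $\begin{pmatrix}U&X\\X&V\end{pmatrix}\ge0$. Then*
$$\det(G+U)\det(G+V)\ge\det G\,\det\big(G+U+V+XG^{-1}X\big).$$

*Proof.* Multiplying all matrices on both sides by $G^{-1/2}$, we may assume $G=I$. Adding $\varepsilon I$ to each of $U,V,X$ preserves the hypothesis. By continuity we may therefore assume $U,V,X>0$.

*Step 1: reduction to $V=XU^{-1}X$.* By the Schur complement criterion, $V=V_0+D$ with $V_0=XU^{-1}X$ and $D\ge0$. The ratio
$$\frac{\det(R+D)}{\det R}=\det\big(I+D^{1/2}R^{-1}D^{1/2}\big)$$
is non-increasing in $R>0$. Hence
$$\frac{\det(I+V)}{\det(I+V_0)}\ge\frac{\det(I+U+V+X^2)}{\det(I+U+V_0+X^2)},$$
and it suffices to treat $V=V_0$.

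Put $S=X^{-1}$ and $T=X^{-1/2}UX^{-1/2}$. Then $X^{-1/2}V_0X^{-1/2}=T^{-1}$, and the claim becomes
$$\det(S+T)\det(S+T^{-1})\ge\det S\,\det(S+S^{-1}+T+T^{-1}).\tag{11}$$

*Step 2: Cayley transform.* Write
$$S=(I+\sigma)(I-\sigma)^{-1},\qquad T=(I+\tau)(I-\tau)^{-1},$$
where $\sigma,\tau$ are symmetric with operator norm less than $1$. Then $S^{\pm1}=2(I\mp\sigma)^{-1}-I$ and $S+S^{-1}=4(I-\sigma^2)^{-1}-2I$, and likewise for $T$. The identity
$$(I-P)^{-1}+(I-Q)^{-1}-I=(I-P)^{-1}(I-PQ)(I-Q)^{-1}$$
gives
$$\begin{aligned}
S+T^{\pm1}&=2(I-\sigma)^{-1}(I\mp\sigma\tau)(I\mp\tau)^{-1},\\
S+S^{-1}+T+T^{-1}&=4(I-\sigma^2)^{-1}(I-\sigma^2\tau^2)(I-\tau^2)^{-1}.
\end{aligned}$$
Both sides of (11) thus contain the positive factor $4^n\det(I-\sigma)^{-2}\det(I-\tau^2)^{-1}$. Put $W=\sigma\tau$, and note that $\det(I-\sigma^2\tau^2)=\det(I-WW^{\mathsf T})$. After cancelling the common factor, (11) reads
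$$\det(I-W^2)\ge\det(I-WW^{\mathsf T}).$$

*Step 3.* The last inequality is a special case of Hua's inequality [H]. Here is a direct proof. Hölder's inequality for Schatten norms gives $\operatorname{tr}W^{2k}\le\operatorname{tr}(WW^{\mathsf T})^k$. Since $\|W\|<1$,
$$\det(I-W^2)=\exp\Big(-\sum_{k\ge1}\frac{\operatorname{tr}W^{2k}}k\Big)\ge\exp\Big(-\sum_{k\ge1}\frac{\operatorname{tr}(WW^{\mathsf T})^k}k\Big)=\det(I-WW^{\mathsf T}).\qquad\square$$

From now on write $A[x]=\langle Ax,x\rangle$, and put
$$t=ab,\qquad s=\sqrt{(1-a^2)(1-b^2)}.$$
Thus $\delta=|s-t|$ and $a^2+b^2=1+t^2-s^2$.

**Proposition 7.** *Let $a,b\in(0,1]$ and $A_1,A_2,N\ge0$. Suppose that, for one choice of sign,*
$$A_1[x]+A_2[y]\ge N[ax\pm by]\qquad\text{for all }x,y\in\mathbb R^n.$$
*Put*
$$Z=b^2A_1+a^2A_2-4t^2N,\qquad Y=I+4t^2N-\delta^2N(I+N)^{-1}.$$
*Then $Z\ge0$, and*
$$\det(I+A_1)\det(I+A_2)\ge\det(I+N)\det(Z+Y).\tag{12}$$

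*Proof.* Replacing $y$ by $-y$ shows that the hypothesis holds for both signs. Taking the plus sign and $(x,y)=(bz,az)$ gives $Z\ge0$.

Set
$$G=I+N,\quad U=a^{-2}(I+A_1)-G,\quad V=b^{-2}(I+A_2)-G,\quad X=N+\tfrac stI.$$
Then
$$\begin{pmatrix}U&X\\X&V\end{pmatrix}=\begin{pmatrix}a^{-2}A_1-N&N\\N&b^{-2}A_2-N\end{pmatrix}+\begin{pmatrix}(a^{-2}-1)I&\frac stI\\\frac stI&(b^{-2}-1)I\end{pmatrix}.$$
The first summand is positive semi-definite by hypothesis. So is the second, because $(s/t)^2=(a^{-2}-1)(b^{-2}-1)$. Lemma 6 gives
$$\det(I+A_1)\det(I+A_2)\ge\det G\,\det\big(t^2(G+U+V+XG^{-1}X)\big).$$
Since $tX=tG+(s-t)I$, we have $t^2XG^{-1}X=t^2G+2t(s-t)I+\delta^2G^{-1}$. Therefore
$$\begin{aligned}
t^2(G+U+V+XG^{-1}X)&=b^2A_1+a^2A_2+\big(a^2+b^2+2t(s-t)\big)I+\delta^2G^{-1}\\
&=b^2A_1+a^2A_2+(1-\delta^2)I+\delta^2G^{-1}\\
&=Z+Y.\qquad\square
\end{aligned}$$

## 3. Proofs of Theorems 1–3

We use the following special case of the Gaussian forward-reverse Brascamp–Lieb inequality [MNT1, Theorem 1.10]. For a $2n\times2n$ matrix $B\ge0$, let $\bar B\ge 0$ be the $n\times n$ matrix with $\bar B[z]=B[(z,z)]$.

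**Gaussian saturation theorem** (Milman–Nakamura–Tsuji). *Fix $a,b,\theta>0$, $p\in[0,1]$ and a sign. Let $f_1,f_2,h_2$ on $\mathbb R^n$ and $h_1$ on $\mathbb R^{2n}$ be non-negative log-concave functions, with $\int xf_i(x)\,d\gamma(x)=0$ for $i=1,2$. Suppose that*
$$f_1(x)f_2(y)\le h_1(x/b,y/a)^{1-p}\,h_2\big(\theta(ax\pm by)\big)^{1+p}\qquad\text{for all }x,y.$$
*Then*
$$\int f_1\,d\gamma\int f_2\,d\gamma\le\Lambda\Big(\int h_1(z,z)\,d\gamma(z)\Big)^{1-p}\Big(\int h_2\,d\gamma\Big)^{1+p}.\tag{13}$$
*The best constant is given by*
$$\Lambda^2=\sup\frac{\det(I+\bar B)^{1-p}\det(I+C)^{1+p}}{\det(I+A_1)\det(I+A_2)},\tag{14}$$
*where the supremum is over all $A_1,A_2,B,C\ge0$ satisfying*
$$A_1[x]+A_2[y]\ge(1-p)B[(x/b,y/a)]+(1+p)\theta^2C[ax\pm by]\qquad\text{for all }x,y.\tag{15}$$
*When $p=1$, the factors involving $h_1$ and $B$ are omitted.*

Apply this with
$$f_1=\mathbf 1_K,\qquad f_2=\mathbf 1_L,\qquad h_1=\mathbf 1_{\frac1bK\times\frac1aL},\qquad h_2=\mathbf 1_{\theta(aK\pm bL)}.$$
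It then suffices to bound $\Lambda$. Given matrices satisfying (15), put $N=(1+p)\theta^2C$. Since $B\ge0$, Proposition 7 applies. Evaluating (15) at $(x,y)=(bz,az)$ gives
$$(1-p)\bar B\le Z\quad\text{(plus sign)},\qquad(1-p)\bar B\le Z+4t^2N\quad\text{(minus sign)}.\tag{16}$$

### Proof of Theorem 2

Take the plus sign and $\theta$ as in (6). We show that $\Lambda\le1$.

For $\nu\ge0$,
$$(p+4t^2\nu)(1+\nu)-\delta^2\nu=(\sqrt p+2t\nu)^2+\big((\sqrt p-2t)^2-\delta^2\big)\nu.$$
The last term is non-negative by hypothesis. Dividing by $1+\nu$ and applying the result to the eigenvalues of $N$, we get
$$Y\ge(1-p)I+(\sqrt p\,I+2tN)^2(I+N)^{-1}.$$
Together with (16), this gives
$$Z+Y\ge(1-p)(I+\bar B)+(\sqrt p\,I+2tN)^2(I+N)^{-1}.\tag{17}$$

If $p=0$, then $N=C$ and $Z+Y\ge I+\bar B$. So (12) gives $\Lambda\le1$.

Now let $p>0$, and put $c=2t/\sqrt p$. The right side of (17) is the convex combination
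$$(1-p)(I+\bar B)+p\,(I+cN)^2(I+N)^{-1}.$$
By (12) and the concavity of $\log\det$,
$$\det(I+A_1)\det(I+A_2)\ge\det(I+\bar B)^{1-p}\det(I+N)^{1-p}\det(I+cN)^{2p}.$$
For $\nu\ge0$, the function $u\mapsto\log(1+e^u\nu)$ is convex. Use this at $u=0$ and $u=\log c$, with weights $\frac{1-p}{1+p}$ and $\frac{2p}{1+p}$, for each eigenvalue $\nu$ of $N$. We obtain
$$\det(I+N)^{1-p}\det(I+cN)^{2p}\ge\det\big(I+c^{\frac{2p}{1+p}}N\big)^{1+p}=\det(I+C)^{1+p}.$$
The equality holds because $c^{2p/(1+p)}(1+p)\theta^2=1$ by (6). Hence $\Lambda\le1$, which proves (7).

Finally, for $p=0$ the hypothesis is $2t\ge|s-t|$, that is, $s\le3t$. Squaring shows that this is (8). $\square$

### Proof of Theorem 1

For $a=b=1$ we have $\delta=1\le2-\sqrt p$. So Theorem 2 gives (5) for every $p\in[0,1]$.

Suppose that $M=K+L\ne\mathbb R^n$. Then $M$ contains $0$ in its interior and lies in a half-space. Its radial function $\rho_M$ is therefore positive everywhere and finite on an open hemisphere. In polar coordinates,
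$$\beta:=\frac d{dr}\log\gamma(rM)\Big|_{r=1}=\frac{(2\pi)^{-n/2}}{\gamma(M)}\int_{\{\rho_M<\infty\}}\rho_M(\omega)^ne^{-\rho_M(\omega)^2/2}\,d\omega>0.$$
Let $R(p)$ be the right side of (5). As $p\downarrow0$ we have $\log\theta_p=-\frac p2\log\frac1p+O(p)$. Hence
$$\log\frac{R(p)}{R(0)}=-\Big(\frac\beta2+o(1)\Big)\,p\log\frac1p,$$
which is negative for small $p$. $\square$

### Proof of Theorem 3

Take $p=0$ and $\theta=1$, so that $N=C$. By (12), it suffices to show that
$$Z+Y\ge(1-\kappa_\pm^2)(I+\bar B).\tag{18}$$

*Plus sign.* For $\nu\ge0$,
$$\frac{\delta^2\nu}{1+\nu}-4t^2\nu=\delta^2+4t^2-\frac{\delta^2}{1+\nu}-4t^2(1+\nu)\le(\delta-2t)^2.$$
The left side is also non-positive when $\delta\le2t$. So $Y\ge(1-\kappa_+^2)I$, and (18) follows from $Z\ge\bar B\ge0$.

*Minus sign.* Since $(1+\nu)(1+4t^2\nu)\ge(1+2t)^2\nu$, we have $Y\ge(1-\kappa_-^2)(I+4t^2N)$. Now (18) follows from $Z\ge0$ and (16).

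For $a=b=1$ we get $\kappa_-=\frac13$, which gives the factor $(9/8)^{n/2}$.

If $a+b\ge1$, then $s^2=(1+t)^2-(a+b)^2\le(1+t)^2-1$. By Cauchy–Schwarz,
$$s+\sqrt8\le3\sqrt{s^2+1}\le3(1+t).$$
Thus $\kappa_+=\max(s-3t,0)\le3-\sqrt8$, and $(1-\kappa_+^2)^{-1/2}<1.016$. $\square$

## 4. Removing the centering

We apply the centered inequality to slices of growing dimension. Ammari [A] uses this idea for the Brunn–Minkowski and correlation inequalities.

*Proof of Theorem 4.* Let $\varphi$ be the density of $\gamma$, and let $K$ be convex with $0$ in its interior. The function $\xi\mapsto\int_Ke^{\langle\xi,x\rangle}d\gamma$ is smooth and convex, and it tends to infinity as $|\xi|\to\infty$. So it has a minimizer $\xi$. The gradient vanishes there, so
$$q(x)=\gamma_0(K)^{-1}\mathbf 1_K(x)\,e^{\langle\xi,x\rangle}\varphi(x)$$
is a probability density with mean zero. It is bounded and has a finite, non-singular covariance matrix.

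For $m\ge2$, let
$$E_m=\Big\{(x_1,\dots,x_m)\in(\mathbb R^n)^m:\ \sum_i x_i=0\Big\},\qquad K^{[m]}=K^m\cap E_m.$$
Let $\gamma_{E_m}$ be the standard Gaussian measure on $E_m$. The convex set $K^{[m]}$ has non-empty interior in $E_m$ and is invariant under permutations of $x_1,\dots,x_m$. The only permutation-invariant point of $E_m$ is $0$. Hence $K^{[m]}$ is centered.

Parametrize $E_m$ by $x_1,\dots,x_{m-1}$. Since $\prod_ie^{\langle\xi,x_i\rangle}=1$ on $E_m$,
$$\gamma_{E_m}(K^{[m]})=\frac{(\mathbf 1_K\varphi)^{*m}(0)}{\varphi^{*m}(0)}=\gamma_0(K)^m\,\frac{q^{*m}(0)}{\varphi^{*m}(0)}.$$
For a bounded density with mean zero and finite non-singular covariance, the densities of the normalized sums converge uniformly to the corresponding Gaussian density [BR, Theorem 19.1]. So the last ratio tends to $(\det\operatorname{Cov}q)^{-1/2}$, and
$$\gamma_{E_m}(K^{[m]})^{1/m}\longrightarrow\gamma_0(K).$$

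The operation $K\mapsto K^{[m]}$ commutes with dilations and intersections, and $K^{[m]}+L^{[m]}\subset(K+L)^{[m]}$. Apply (7) to $K^{[m]}$ and $L^{[m]}$ in $E_m$, take $m$-th roots, and let $m\to\infty$. This proves (7), and hence (5), for $\gamma_0$.

For the last assertion, let $M$ be convex with $z$ in its interior. Testing $\xi=-z$ gives
$$\gamma_0(M-z)\le e^{|z|^2/2}\gamma(M).$$
Equality holds when $z$ is the Gaussian barycenter of $M$, because $\xi=-z$ is then a critical point. Apply the $\gamma_0$-version of (5) to $K-z$ and $L-z$. The factor $e^{|z|^2}$ appears on both sides and cancels. $\square$

## 5. The volume inequality

*Proof of Theorem 5.* Translate $K$ and $L$ so that both centroids are at $0$. For either choice of $\mu$,
$$|K\cap L|\le\mu\le\min(|K|,|L|).$$
Suppose $K$ lies in the ball of radius $R$ about $0$. Jensen's inequality gives $\int_{\varepsilon K}e^{\langle\xi,x\rangle}dx\ge\varepsilon^n|K|$ for every $\xi$. Therefore
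$$\gamma_0(\varepsilon K)\ge(2\pi)^{-n/2}e^{-\varepsilon^2R^2/2}\varepsilon^n|K|,$$
and similarly for $L$. On the other hand, $\gamma_0(\varepsilon M)\le(2\pi)^{-n/2}\varepsilon^n|M|$ for every $M$. Applying Theorem 4 to $\varepsilon K,\varepsilon L$ and letting $\varepsilon\to0$ yields
$$|K||L|\le\mu^{1-p}\,|\theta_p(K+L)|^{1+p}.$$

Put $u=\mu^{1/n}$, $v=(|K||L|/\mu)^{1/n}$ and $w=|K+L|^{1/n}$. Then $u\le v$. The last inequality reads $u^pv\le(\theta_pw)^{1+p}$, that is,
$$w^2\ge(1+p)\,v^2\Big(\frac{4u^2}{pv^2}\Big)^{\frac p{1+p}}\qquad(0<p\le1).$$

*Case $v\ge2u$.* This is the case $\mu^2\le2^{-n}|K||L|$. Take $p=4u^2/v^2$. Then
$$w^2\ge v^2+4u^2\ge\tfrac45(u+v)^2,$$
where the second step is Cauchy–Schwarz.

*Case $u\le v\le2u$.* Take $p=1$, which gives $w^2\ge4uv$. In this range,
$$4uv-v^2-3u^2=(v-u)(3u-v)\ge0,$$
and
$$4uv-\tfrac89(u+v)^2=\tfrac49(2u-v)(2v-u)\ge0.$$

In both cases, $w^2\ge v^2+3u^2$ and $w\ge\frac2{\sqrt5}(u+v)$. For $K=L$ we have $u=v$ and $w=2u$, so equality holds in (10). $\square$

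The endpoints $p=0$ and $p=1$ give only $w^2\ge\max(v^2,4uv)$. This is strictly weaker than $w^2\ge v^2+4u^2$ whenever $v>2u$. So (5) is not a formal interpolation of its two known endpoints.

## 6. Sharpness and open cases

**Proposition 8.** *In the functional inequality (13), with $a,b\in(0,1]$, the following hold in every dimension.*

1. *For the plus sign, $p=0$ and $\theta=1$, we have $\Lambda\le1$ if and only if (8) holds.*
2. *For the plus sign and $p\in(0,1]$, we have $\Lambda>1$ whenever $\theta$ is smaller than the value in (6).*
3. *For the minus sign, $p=0$ and $a=b=\theta=1$, we have $\Lambda=(9/8)^{n/2}$.*

*Proof.* The upper bounds were proved in Section 3. For the lower bounds, one-dimensional examples suffice, since they can be tensored with the identity matrix.

For $\rho,N>0$, take
$$A_1=a^2(1+\rho)N,\qquad A_2=b^2(1+\rho^{-1})N,\qquad C=\frac N{(1+p)\theta^2}.$$
Then
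$$A_1x^2+A_2y^2-N(ax+by)^2=N\big(\rho^{1/2}ax-\rho^{-1/2}by\big)^2.$$
So (15) holds with the plus sign when $p=1$. When $p<1$, it holds with equality for a matrix $B\ge0$ satisfying $(1-p)\bar B=t^2(\rho+\rho^{-1}-2)N$.

1. Suppose (8) fails. Then $s>3t$ and $a,b<1$. Choose $\rho$ so that $a^2(1-b^2)\rho=b^2(1-a^2)\rho^{-1}=st$. Then
$$\bar B+C-A_1-A_2=(s-3t)(s+t)N>0.$$
So the ratio in (14) exceeds $1$ for small $N$.

2. Choose $\rho$ with $\rho+\rho^{-1}+2=4/p$. Then $A_1A_2=4t^2N^2/p$, and $\bar B=4t^2N/p$ if $p<1$. As $N\to\infty$, the ratio in (14) tends to
$$\Big(\frac p{4t^2}\Big)^p\big((1+p)\theta^2\big)^{-(1+p)}.$$
This exceeds $1$ exactly when $\theta$ is smaller than the value in (6).

3. Use the example from [MNT1, §5.1]: $A_1=A_2=1$, $C=\frac12$ and $B[(x,y)]=\frac12(x+y)^2$. The ratio in (14) is $9/8$. $\square$

For sets, take $K=pL$ with $L$ a small ball. This shows that (5) cannot hold with a dilation factor below $\theta_p^*=p^{p/(1+p)}/(1+p)$. By the weighted AM–GM inequality,
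$$(\theta_p/\theta_p^*)^2=(1+p)(4p)^{-p/(1+p)}\le\tfrac54.$$
So $\theta_p$ is optimal for log-concave functions, and within a factor $\sqrt5/2$ of optimal for sets.

This paper does not settle $(2_+)$ in the remaining region $a+b\ge1>a^2+b^2+8a^2b^2$. Nor does it settle the inequality $\gamma(K)\gamma(L)\le\gamma(K\cap L)\gamma(K-L)$ with constant $1$, or Dar's conjecture itself. By Proposition 8, the corresponding cases of (13) with $\Lambda=1$ are false.
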